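# Verification of Golog Knowledge and Action Bases Beyond Run-Boundedness

Claude

*Autonomous unpublished manuscript*

## Abstract

Golog Knowledge and Action Bases (GKABs) model processes that update a description logic knowledge base and receive values from external services. Santoso proved that first-order μ-calculus verification is decidable for GKABs, including their inconsistency-aware, context-sensitive and alternating variants, provided that the number of values met along a run is bounded.

We prove decidability under a strictly weaker condition, *migration-boundedness*, which allows the knowledge base to grow without limit. The condition covers run-bounded, state-bounded and recency-bounded systems, processes that keep an archive, and processes with a recursion stack. It requires steps of bounded size, runs of bounded treewidth, and a way of continuing small cuts of a run into the future without foresight.

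We then show that the last requirement cannot be dropped. A fixed propositional formula is undecidable over GKABs whose runs have bounded treewidth, even if the cuts can be continued along every single run. We also show that bounding the ABox alone does not suffice when services are deterministic.

## 1 Introduction

A data-aware process takes its decisions by querying data that its own actions modify. If the data are governed by an ontology, the queries involve reasoning, and an update may cause an inconsistency that has to be repaired. Since new values can enter at every step, such a process has infinitely many states, and its verification is undecidable in general.

Santoso [14] developed GKABs as a common framework for these features. His main decidability result concerns *run-bounded* GKABs, in which a bounded number of values occurs in the ABoxes of any run. It is obtained through a chain of reductions that ends at the finite abstraction theorem of [2].

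### 1.1 Research Challenges

Run-boundedness excludes a company that keeps accepting new orders. It also fails when recursive procedures are implemented by a stack in the ABox [14, Section 4.5]. Two other lines of work relax it.

- Calvanese, De Giacomo, Montali and Patrizi [9] decide the full first-order μ-calculus over generic *state-bounded* systems. A run may meet infinitely many values, but each state holds boundedly many.
- Abdulla et al. [1] allow unbounded states, as long as only the most recent values are modified. Their result concerns linear-time properties.

For linear time, bounded treewidth of runs explains many decidability results on systems with unbounded storage [13]. It is therefore natural to ask whether it also suffices for the μ-calculus and, if not, what must be added.

### 1.2 Contributions

1. **Decidability with unbounded states.** The full first-order μ-calculus is decidable over migration-bounded systems, given a bound on the number of values changed in one step (Theorem 4.9). This applies to all GKAB variants of [14].
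2. **Scope.** Run-bounded, state-bounded and recency-bounded systems are migration-bounded, as are systems with archives or ordered stacks (Proposition 3.7). In particular, we obtain a branching-time counterpart of [1].
3. **Treewidth is not enough.** Bounded treewidth of runs does not give decidability, and neither does the run-by-run version of our condition (Theorem 5.1).
4. **Bounded ABoxes are not enough.** In [14, Section 10.2] it is remarked that the results extend to state-boundedness. For the deterministic services used there, this is false if the bound counts only the ABox (Theorem 5.2).

### 1.3 Organization

Section 2 gives the preliminaries. Section 3 introduces migration-boundedness, and Section 4 proves decidability. Section 5 contains the lower bounds, and Section 6 concludes.

## 2 Preliminaries

We fix a countably infinite set $\Delta$ of values. Each system comes with a finite set $\Delta_0\subset\Delta$ of constants.

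### 2.1 GKABs and First-Order Systems

A GKAB consists of a $\textit{DL-Lite}_{\mathcal A}$ TBox, an initial ABox over $\Delta_0$, a finite set of actions, and a Golog program. Programs are built from guarded action invocations by choice, sequencing, conditionals and loops. Conditions are first-order combinations of certain answers to unions of conjunctive queries, and those that supply values are domain independent.

A state consists of an ABox $A$, a *service call map*, and the remaining program. A step selects an enabled invocation and its parameters, which determine sets $F^+$ and $F^-$ of facts to add and to delete. Services are deterministic: a call occurring in $F^+$ returns its recorded result if there is one, and otherwise returns an arbitrary value, which is then recorded.

Let $B=(A\setminus F^-)\cup F^+$. The new ABox must be consistent with the TBox, and it is

- $B$ itself, in an S-GKAB;
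- a maximal consistent subset of $B$, in a B-GKAB;
- the intersection of all such subsets, in a C-GKAB;
- such a subset that contains $F^+$, in an E-GKAB.

Context-sensitive GKABs also keep one of finitely many contexts, which selects the TBox and changes by guarded rules. Alternating GKABs divide each step into four substeps. We treat all variants at once through the following notion.

**Definition 2.1 (First-Order System).** A *first-order system* consists of a finite relational signature, an initial state $s_0$ over $\Delta_0$, and a first-order sentence $\theta$ over two copies of the signature, with equality and constants. States are finite sets of facts over $\Delta$. There is a transition $s\to s'$ iff $(s,s')\models\theta$, with quantifiers ranging over $\Delta$. A *run* is a finite sequence $s_0\to\dots\to s_n$.

### 2.2 First-Order μ-Calculus

The logic $\mu\mathcal L$ is given by
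$$\Phi::=Q\mid\neg\Phi\mid\Phi\vee\Phi\mid\exists x.\Phi\mid\langle-\rangle\Phi\mid Z\mid\mu Z.\Phi .$$
Here $Q$ is a first-order query with constants from $\Delta_0$, and $x$ ranges over all of $\Delta$ and keeps its value across states. A fixpoint variable $Z$ denotes a set of states and occurs positively. The logics of [14] are obtained by restricting quantifiers to the current ABox.

**Lemma 2.2.** *For every GKAB variant above, verification reduces to verification of a first-order system whose states store the ABox, the service call map, and bounded control information.*

*Proof.* Store the entries of the map as facts. Only finitely many remaining programs and contexts can occur, so nullary facts can record them.

Query answering and consistency are first-order rewritable [7, 8]. Hence the enabled invocations and their parameters are definable in $s$. A sentence can state that the new map is a function extending the old one by exactly the calls issued. Since the results can be read from that map, $F^+$, $F^-$ and $B$ are definable in $(s,s')$.

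A consistent subset of $B$ is maximal iff adding any one further fact of $B$ makes it inconsistent. A fact lies in all maximal consistent subsets iff it lies in no minimal inconsistent subset, and these have at most two elements [11]. So all four update rules are first-order. Contexts require only a finite case distinction.

For alternating GKABs, intermediate states also store the pending invocation, its parameters and the old context. The construction in [14] discards intermediate states from which the step cannot be completed. We keep them, and restrict the modalities to states from which it can be completed, which is expressible with three nested diamonds. ∎

From now on we identify a GKAB with this first-order system.

### 2.3 Monadic Second-Order Logic and Treewidth

A *labelled graph* is a finite structure over a fixed finite signature of unary and binary relations. It is *$K$-sourced* if it has a distinguished list of $K$ distinct vertices, its *sources*. Its other vertices are *private*. For $K$-sourced $X$ and $Y$, the graph $X\oplus Y$ is their union with corresponding sources identified.

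The *$K$-index* of an isomorphism-closed class $L$ is the number of classes of the following equivalence on $K$-sourced graphs $Y,Y'$: for all $X$, $X\oplus Y\in L$ iff $X\oplus Y'\in L$.

We use three published facts about monadic second-order logic (MSO).

- **(F1)** The number of MSO types of quantifier rank $q$ of $K$-sourced graphs has a computable bound. The type of $X\oplus Y$ is determined by those of $X$ and $Y$. Inverse images of MSO-definable classes under MSO transductions are effectively MSO-definable [10].
- **(F2)** Given $k$ and an MSO sentence, it is decidable whether the sentence has a model of treewidth at most $k$ [10].
- **(F3)** From $k$ one can compute an MSO transduction that outputs only optimum-width tree decompositions of its input graph, and outputs at least one if the treewidth is at most $k$ ([3], [4, Section 2]). In particular, having treewidth at most $k$ is effectively definable.

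Fact (F3) uses quantification over sets of edges. On the graphs of bounded degree considered here, this adds no expressive power [10].

**Lemma 2.3.** *Let $\mathcal C$ be an MSO-definable class of labelled graphs of bounded degree and treewidth at most $k$, with an MSO-definable linear order. Given $N$, one can compute a finite list of MSO sentences that contains a definition of every $L\subseteq\mathcal C$ whose $K$-index is at most $N$ for all $K\le k+1$.*

*Proof.* The graphs of treewidth at most $k$ are the values of terms over a finite set of operations on graphs with $k+1$ source names [10]. Every context in such a term acts by gluing. So the terms with value in $L$ are recognized by a tree automaton with at most $2^{k+1}N$ states.

The linear order lets a transduction turn the decompositions of (F3) into terms. For each automaton of the stated size, (F1) gives a sentence saying that the graph is in $\mathcal C$ and that some output term is accepted. These sentences form the list. ∎

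## 3 Migration-Bounded Systems

### 3.1 Run Graphs and Their Colourings

A non-constant value is *present* in a state if it occurs in one of its facts. Step $i$ of a run *touches* a non-constant value if that value occurs in a fact belonging to exactly one of $s_{i-1}$ and $s_i$. Merely querying a value does not touch it.

**Definition 3.1 (Run Graph).** The *graph* of $s_0\to\dots\to s_n$ has vertices $0,\dots,n$ and *time edges* $(i-1,i)$. For each value $e$, it also has an *arc* $(i,j)$ whenever $i<j$ are consecutive steps among those touching $e$, and $e$ is present in $s_i$. Parallel edges are counted separately.

**Definition 3.2 (Extension of a Colouring).** Colour the vertices $0,\dots,n$ of a run $\rho$ red and blue. In a run that extends $\rho$, call an edge *new* if it has an endpoint greater than $n$.

A *$b$-extension* of the colouring assigns a colour to every run that properly extends $\rho$. In each such run, vertex $j>n$ receives the colour assigned to the prefix ending at $j$. We require that each such run has at most $b$ bichromatic new edges.

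One can view the colours as two sites between which the data are divided. Every further step is executed at one site, chosen without knowing the later steps. A bichromatic time edge is a migration of the process, and a bichromatic arc is a migration of a value.

**Definition 3.3 (Migration-Bounded System).** A first-order system is *migration-bounded* if the following hold.

- **(B1)** For some $m$, every step of every run touches at most $m$ values.
- **(B2)** The run graphs have bounded treewidth.
- **(B3)** For every $K$ there is $b$ such that every colouring of a run with at most $K$ bichromatic edges has a $b$-extension.

Under (B1), run graphs have degree at most $D=2m+2$.

A colouring of $\rho$ is *run-wise $b$-extendable* if, for each run extending $\rho$ separately, it can be completed with at most $b$ bichromatic new edges. Here the colours may depend on later steps.

### 3.2 A Criterion for Migration-Boundedness

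A *threshold colouring* makes $0,\dots,t$ red and $t+1,\dots,n$ blue, for some $t<n$. It may have arbitrarily many bichromatic edges.

**Lemma 3.4.** *Assume (B1). If, for some $b$, all threshold colourings have $b$-extensions, the system is migration-bounded. If they are only run-wise $b$-extendable, then (B2) and the run-wise version of (B3) hold. The treewidth bound depends only on $m$ and $b$.*

*Proof.* A colouring with at most $K$ bichromatic edges is the sum modulo 2 of a constant colouring and at most $K$ threshold colourings. The sum of their extensions has at most $Kb$ bichromatic new edges. This proves both versions of (B3).

For (B2), take a run graph with vertex set $V=\{0,\dots,n\}$. Write $\partial P$ for the set of edges leaving $P$, and put $c=3b+2D$.

*Claim. If $w:V\to\{0,\dots,D\}$ has total weight $w(V)>4c+D$, then some $P$ satisfies $|\partial P|\le c$, $w(P)>c$ and $w(V\setminus P)>c$.*

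Suppose not. We construct sets $C_u\supseteq[0,u]$ with $|\partial C_u|\le2b+D$ and $w(C_u)\le c$. For $u=n$ this is a contradiction.

Start with $C_{-1}=\emptyset$. Given $C_{u-1}$, put $C=C_{u-1}\cup\{u\}$. For $-1\le t\le u$, run-wise extendability gives a partition $(R_t,B_t)$ of $V$ such that $R_t\cap[0,u]=[0,t]$ and at most $b$ edges between the parts have an endpoint above $u$. We take $R_{-1}=\emptyset$ and $R_u=V$.

We have $|\partial(R_t\setminus C)|\le|\partial C|+b\le c$, so one of $R_t\setminus C$ and $B_t\setminus C$ has weight at most $c$. Let $t$ be largest with $w(R_t\setminus C)\le c$. Then $t<u$, since otherwise $w(V)\le2c+D$. Hence $w(B_{t+1}\setminus C)\le c$. Define
$$C_u=R_t\cup\{t+1\}\cup B_{t+1}.$$
This set contains $[0,u]$, so every edge leaving it has an endpoint above $u$, and $|\partial C_u|\le2b+D$. Its weight is at most $w(C)+2c\le3c+D$. Its complement therefore has weight greater than $c$, which forces $w(C_u)\le c$. The claim follows.

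Now let $\ell=4c+2D$. Every $S\subseteq V$ with $|S|\ge2$ and $|\partial S|\le\ell$ splits into two nonempty sets with boundaries of size at most $\ell$:

- If $|\partial S|\le4c+D$, split off one vertex.
- Otherwise, let $w(v)$ count the edges of $\partial S$ at $v$ for $v\in S$, and let $w$ vanish elsewhere. For $P$ from the claim, $|\partial(S\cap P)|\le w(P)+c<|\partial S|$, and likewise for $S\setminus P$. Both parts have positive weight.

Split $V$ recursively. Give each split the bag of endpoints of the boundary edges of its two parts, and each leaf its own vertex. This is a tree decomposition of width less than $4\ell$. ∎

A family of arcs is *$c$-light* if, for every $u$, at most $c$ of its arcs $(i,j)$ satisfy $i\le u<j$.

**Lemma 3.5.** *If a colouring has at most $a$ bichromatic new time edges, then at most $c(a+1)$ new arcs of a $c$-light family are bichromatic.*

*Proof.* Each such arc spans either the time edge $(n,n+1)$ or a bichromatic new time edge. ∎

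### 3.3 Classes of Migration-Bounded Systems

**Example 3.6.** A workshop handles one order at a time. Its TBox contains $\mathsf{Open}\sqsubseteq\neg\mathsf{Closed}$, and it moves to the next order by the effect
$$\mathsf{Open}(x)\rightsquigarrow\mathbf{add}\,\{\mathsf{Closed}(x),\mathsf{Open}(\mathit{next}(x))\},\ \mathbf{del}\,\{\mathsf{Open}(x)\}.$$
Under the standard semantics, the service cannot return an earlier order. Other actions relate the open order to constants such as employees, and their guards may inspect all closed orders. The ABox grows without limit. Yet, among the values of any state, only the open order is ever touched again.

**Proposition 3.7.** *A system satisfying (B1) is migration-bounded in each of the following cases, where $c$ and $r$ are constants.*

*(a) Every continuation from a reachable state $s$ touches at most $c$ of the values present in $s$.*

*(b) Apart from values that it introduces, each step touches only the $c$ youngest present values. Age is measured from the time a value last became present, with ties broken in a fixed way.*

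*(c) Each step is classified, by the run up to that step, as a push on one of $r$ stacks, a pop from one of them, or neither. Stack $i$ is popped only when stacks $1,\dots,i-1$ are empty. Apart from a $c$-light family, every arc leads from a push to its matching pop.*

*Proof.* By Lemma 3.4, it suffices to extend a threshold colouring given by $t<n$.

(a) Colour all new vertices blue. The bichromatic new edges are arcs of distinct values present in $s_n$, so there are at most $c$.

(b) Use blue until the first step $j>n$ that has an arc $(i,j)$ with $i\le t$, and use red from $j$ on. Let $e$ be the value of this arc. The bichromatic new edges are one time edge and the arcs $(i',j')$ with $t<i'<j\le j'$. These arcs belong to distinct values of $s_{j-1}$ other than $e$.

Fewer than $c$ of these values are younger than $e$. Those older than $e$ are present throughout $s_i,\dots,s_{j-1}$, and the oldest of them is touched at a step between $i$ and $j$. So there are at most $c$ of them, and the total cost is at most $2c$.

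(c) Give a pop the colour of its push, and every other step the colour of its predecessor. Let $\gamma_i$ count the colour changes in the sequence formed by the pending pushes of stack $i$ followed by the current vertex. Initially $\gamma_i\le1$.

A step that keeps the current colour increases no $\gamma_i$. A pop from stack $i$ that changes the colour lowers $\gamma_i$ by one, leaves $\gamma_l=0$ for $l<i$, and raises each $\gamma_l$ with $l>i$ by at most one. It therefore lowers $\sum_l2^{r-l}\gamma_l$. So fewer than $2^r$ new time edges are bichromatic, and Lemma 3.5 bounds the arcs. ∎

Case (a) includes Example 3.6 and every *state-bounded* first-order system, that is, one with boundedly many values in each reachable state. This is the setting of [9]: a state-bounded generic system has finitely many isomorphism types of transitions, so its transitions are first-order definable.

Case (a) also includes every run-bounded GKAB. The arguments of its calls come from its ABoxes and from $\Delta_0$, so its service call map is bounded as well.

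Case (b) is the recency condition of [1]. Case (c) is the ordered stack discipline of [6]. With $r=1$, it covers a run-bounded GKAB extended by a recursion stack stored as a linked list, because a cell is untouched between the push that covers it and the pop that uncovers it.

## 4 Verification of Migration-Bounded Systems

Fix a migration-bounded system and a number $m$ as in (B1). We proceed as follows.

1. We transfer the formula from states to labelled run graphs.
2. We evaluate it by a game between two sites, and deduce that every fixpoint has bounded index.
3. We find each fixpoint in a finite list of MSO sentences.

### 4.1 Marked Traces

**Definition 4.1 (Trace).** A *trace* is a run graph labelled as follows. Vertex $i$ has one numbered *port* for each value touched by step $i$. Its label lists the facts added and deleted, with port numbers in place of these values. It also says which ports *survive*, that is, hold a value present in $s_i$. Each arc is labelled by the port numbers at its two ends. A surviving port without an outgoing arc is *open*.

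The open ports correspond bijectively to the values present in the last state.

**Lemma 4.2.** *The set of traces is effectively MSO-definable. Every first-order query on the last state translates effectively into MSO over the trace.*

*Proof.* Call two ports *linked* if a path of arcs joins them. This relation is MSO-definable, and each of its classes represents one maximal period during which a value is present.

Consider a fact over constants and values present in $s_i$. It belongs to $s_i$ iff the last step up to $i$ that changed it, at ports in the classes of these values, added it, or there is no such step and the fact is in $s_0$. Absent values are interchangeable, so quantification over them reduces to a finite case distinction on equalities between variables. Thus first-order statements about $s_i$, or about $(s_{i-1},s_i)$, translate into MSO formulas with parameter $i$.

A labelled graph is a trace iff:

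- it is a path whose first vertex has an empty label, together with forward arcs that start at surviving ports;
- at most one arc enters, and at most one leaves, each port;
- at each later vertex, the label describes exactly the change of state, and $\theta$ holds.

For sufficiency, assign distinct values to distinct classes of ports. All three conditions are MSO-definable. ∎

Let $\Phi$ be a closed formula in negation normal form. By case distinction, we may assume that each quantifier outside a query ranges over the values different from the constants and from the variables of the enclosing quantifiers. Let $h$ be the nesting depth of these quantifiers.

Consider the pairs $(s,\bar a)$, where $s$ is reachable and $\bar a$ is a tuple of at most $h$ distinct non-constant values. They carry three relations: *step* changes $s$ by a transition, *mark* appends an entry to $\bar a$, and *erase* removes its last entry.

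We translate $\Phi$ into an ordinary modal μ-calculus formula over these pairs. Queries become propositions, and quantifiers become *mark* modalities. An occurrence of $Z$ that lies under $e$ more quantifiers than its binder becomes $\langle\mathit{erase}\rangle^eZ$. The translation is correct because the body of a fixpoint never alters the entries that exist at its binder. The fixpoint over pairs therefore consists of one independent fixpoint for each tuple.

**Definition 4.3 (Marked Trace).** For $d\le h$, a *$d$-marked trace* is a trace whose ports may carry marks from $\{1,\dots,d\}$, such that no open port has two marks and no mark is on two open ports. It *represents* $(s,a_1\dots a_d)$ if it comes from a run ending in $s$ in which, for each $i$, the open port with mark $i$ holds $a_i$, or there is no such port and $a_i$ is absent from $s$.

Let $\mathcal K$ be the set of pairs $(d,H)$, where $H$ is a $d$-marked trace. It has the following moves, each subject to the result being in $\mathcal K$.

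- *Erase* removes mark $d$ everywhere and lowers $d$ by one.
- *Mark* puts mark $d+1$ on at most one port and raises $d$ by one.
- *Step* appends a vertex. A new port with an incoming arc carries the marks of the tail of that arc. Any other new port carries at most one mark, which must be on no open port of $H$. No mark is on two new ports.

**Lemma 4.4.** *Representation is a bisimulation, and the queries of $\Phi$ correspond to MSO-definable sets of marked traces.*

*Proof.* The claim about queries is Lemma 4.2. *Erase* is immediate. For *mark*, choosing a present value corresponds to marking its open port, and choosing one of the infinitely many absent values corresponds to marking no open port.

A transition from $s$ is matched by appending its vertex and marking the ports that hold entries of $\bar a$. Conversely, given a step in $\mathcal K$, assign values to the new ports. A port with an incoming arc takes the value of its tail. Any other port with mark $i$ takes the absent value $a_i$. The remaining ports take distinct values outside $s$, $\bar a$ and $\Delta_0$. Applying the label gives a state $s'$. The pair $(s,s')$ is isomorphic over $\Delta_0$ to the last transition of a run with the extended trace, so it satisfies $\theta$. ∎

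It thus suffices to evaluate modal μ-calculus formulas over $\mathcal K$. Call a subset of $\mathcal K$ *definable* if its part for each $d$ is MSO-definable.

### 4.2 The Two-Site Game

Let $\Psi$ be a modal μ-calculus formula over $\mathcal K$, in negation normal form and with definable propositions. It holds at an element iff Eve beats Adam in the usual evaluation game, a parity game whose priorities depend only on the current subformula [5].

Choose $q$ at least the quantifier rank of the sentences that define the propositions, the marked traces, and the property that the last vertex of a marked trace was appended by a legal step.

A position of the *two-site game* is a tuple $(\psi,d,X,Y,j)$, where $\psi$ is a subformula, $X\oplus Y$ is a $d$-marked trace, and $j\ge0$ is a *budget*. We call $X$ *active* and $Y$ *passive*.

The players move as in the evaluation game on $X\oplus Y$. Erasing acts on both parts. A new mark is stored in $Y$ if its vertex is private in $Y$, and in $X$ otherwise. After either player has appended a vertex $v$, Eve must take one of two options.

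- **Keep.** This is allowed if no neighbour of $v$ is private in $Y$. The vertex $v$ and its edges are added to $X$.
- **Pay.** This is allowed if $j>0$. Let $\bar y$ list the neighbours of $v$ that are private in $Y$; there are at most $m+1$. The part $Y$ becomes $Y[\bar y]$, in which $\bar y$ and an isolated unlabelled copy of $v$ are additional sources. The part $X$ receives unlabelled copies of $\bar y$ and the vertex $v$ as additional sources, together with the edges of $v$. The budget drops by one, and Eve chooses which part is active.

Eve loses if neither option is allowed.

**Lemma 4.5.** *Let $X$ and $Y$ be $K$-sourced, let $X\oplus Y$ be a $d$-marked trace, and let $b$ be a bound from (B3) for $KD$. Then $(d,X\oplus Y)$ satisfies $\Psi$ iff Eve wins from $(\Psi,d,X,Y,b)$ or from $(\Psi,d,Y,X,b)$.*

*Proof.* The two-site game only adds obligations for Eve. So a winning strategy in it gives one in the evaluation game.

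Conversely, call $X$ the red part and $Y$ the blue part. Colour the private vertices of $Y$ blue and all other vertices red. Every bichromatic edge meets a source, so there are at most $KD$ of them. Choose a run with the given trace and a $b$-extension of this colouring.

Eve follows her winning strategy from the evaluation game. She also prolongs the chosen run so that it realizes the current trace, as Lemma 4.4 allows, and this gives a colour to each new vertex. She maintains two invariants: private vertices have the colour of their part, and the active part has the colour of the last vertex. The second invariant determines her starting position.

If the new vertex has no bichromatic edge, all its neighbours have the active colour, and she keeps. Otherwise she pays and activates the part with the colour of the new vertex. She pays at most $b$ times. ∎

For $K$-sourced graphs with marks at most $d$, write $Y\approx_{j,d}Y'$ if the following hold for all $X$ and $\psi$:

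- $X\oplus Y$ is a $d$-marked trace iff $X\oplus Y'$ is;
- replacing $Y$ by $Y'$ changes the winner of neither $(\psi,d,X,Y,j)$ nor $(\psi,d,Y,X,j)$.

**Lemma 4.6.** *The number of classes of $\approx_{j,d}$ has a computable bound.*

*Proof.* We use induction on $j$, for all $K$ and $d$ together. For $d=h,h-1,\dots,0$, define the *profile* $p_d(Y)$ to consist of:

1. the rank-$q$ type of $Y$;
2. for each length up to $m+1$, the set of pairs formed by the rank-$q$ type and the $\approx_{j-1,d}$-class of $Y[\bar y]$, where $\bar y$ ranges over the tuples of distinct private vertices of that length (the class is omitted if $j=0$);
3. if $d<h$, the profile $p_{d+1}(Y)$, and the set of all $p_{d+1}(Y^+)$ where $Y^+$ arises by putting mark $d+1$ on one port of a private vertex.

By (F1) and the induction hypothesis, the number of profiles has a computable bound. Let $Y|i$ be $Y$ without the marks above $i$. Put $Y\sim_dY'$ if $p_i(Y|i)=p_i(Y'|i)$ for all $i\le d$.

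Suppose that $Y\sim_dY'$. We show that $(\psi,d,X,Y,j)$ and $(\psi,d,X,Y',j)$ have the same winner, by matching their moves in both directions until Eve pays. Throughout, (F1) and the types in the profiles ensure that matching moves are equally legal and that propositions agree.

- Boolean moves and fixpoint unfoldings leave the graphs unchanged.
- Erasing leads to $\sim_{d-1}$-equivalent passive parts, by definition.
- A mark in $X$, or no mark, is copied. A private mark in $Y$ is matched using item 3. The resulting passive parts are $\sim_{d+1}$-equivalent.
- A step with private neighbours $\bar y$ in $Y$ is matched by the tuple $\bar y'$ supplied by item 2, using the same label and the same pattern of edges. Eve has the same options in both games. If she keeps, the active parts change identically and the passive parts do not change. If she pays, the formerly active parts again change identically, and $Y[\bar y]\approx_{j-1,d}Y'[\bar y']$. The winners then agree, whichever part she activates.

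Matched plays have the same sequence of subformulas. Hence winning strategies transfer from one game to the other.

It remains to treat the active part. Let $N$ bound the number of classes of $\sim_d$. To an active part $X$, associate the table that gives, for each subformula and each class of passive parts, one of the results *win*, *loss*, or *not a marked trace*. We have just shown that this table is well defined. There are at most $3^{|\Psi|N}$ tables. Two graphs with the same $\sim_d$-class and the same table are $\approx_{j,d}$-equivalent. ∎

Profiles are finite because marks are removed in the reverse order of their placement. This is where we use that fixpoint variables have no individual arguments.

### 4.3 Computing the Fixpoints

**Lemma 4.7.** *Given a treewidth bound $k$ and a bound $b$ from (B3) for $(k+1)D$, one can compute MSO definitions of the subset of $\mathcal K$ denoted by any modal μ-calculus formula with definable propositions.*

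*Proof.* We use induction on the formula, for all definable interpretations of its propositions. Boolean operations are immediate. Each of the three moves is an MSO transduction, so the modalities are covered by (F1).

Consider $\mu Z.\psi$. By Lemmas 4.5 and 4.6, for each $d$ and each $K\le k+1$, the set of $d$-marked traces satisfying it has a computably bounded $K$-index. Traces are ordered by their time edges. So Lemma 2.3 gives a finite list of definable subsets of $\mathcal K$, one of which is the least fixpoint.

For each set $C$ in the list, treat $Z$ as a proposition denoting $C$, and compute $\psi(C)$ by induction. Use (F2) to test whether $\psi(C)\subseteq C$. Every set that passes contains the least fixpoint, and the least fixpoint itself passes. It is therefore the intersection of the sets that pass.

Dually, $\nu Z.\psi$ is the union of the sets $C$ in its list that satisfy $C\subseteq\psi(C)$. ∎

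**Lemma 4.8.** *Suitable numbers $k$ and $b$ can be computed from the system and $m$.*

*Proof.* Appending a vertex raises treewidth by at most one. So we may take the least $k$ for which no trace has treewidth exactly $k+1$. This is decidable for each $k$ by (F2) and (F3).

To find $b$, add a nullary fact $\mathsf{Red}$ that $\theta$ does not constrain. The new system is migration-bounded and has the same run graphs. One of its traces, together with a colour $\chi$, encodes a coloured trace of the original system: the last vertex has colour $\chi$, and an earlier vertex $i$ is red iff $\mathsf{Red}\in s_{i+1}$.

Call a family of sets of traces $W_{\chi,j}$, for $0\le j\le b$, *closed* if the following holds. Whenever $H\in W_{\chi,j}$ and $H'$ is a one-step extension of $H$ that records $\chi$, there is a colour $\chi'$ for the new vertex that creates some number $a\le j$ of bichromatic edges and satisfies $H'\in W_{\chi',j-a}$.

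The number $b$ is suitable iff some closed family contains in $W_{\chi,b}$ every $H$ that, together with $\chi$, has at most $(k+1)D$ bichromatic edges. Indeed, a closed family tells us how to colour each successive step. Conversely, the coloured traces and remaining budgets that occur in $b$-extensions form a closed family, by Lemma 4.4.

The greatest closed family is the greatest solution of a finite system of modal equations with definable propositions. Such a system can be expressed in the μ-calculus [5]. Since suitable bounds exist, Lemma 4.7 shows that this family is definable.

We can therefore enumerate all numbers $b$ and all finite families of MSO sentences, and test closure and the required containment by (F2). The search succeeds. ∎

### 4.4 Putting It All Together

**Theorem 4.9 (Verification of Migration-Bounded Systems).** *There is an algorithm that, given a migration-bounded first-order system, a number $m$ as in (B1), and a closed $\mu\mathcal L$ formula $\Phi$, decides whether the system satisfies $\Phi$. It also computes an MSO definition of the traces whose last state satisfies $\Phi$.*

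*In particular, verification is decidable for migration-bounded S-, B-, C- and E-GKABs, and for their context-sensitive and alternating variants.*

*Proof.* Compute $k$ and $b$ by Lemma 4.8. Translate $\Phi$ as in Section 4.1 and apply Lemma 4.7. By Lemma 4.4, the sentence obtained for $d=0$ defines the required traces. Evaluate it on the one-vertex trace. The statement about GKABs follows from Lemma 2.2. ∎

For a run-bounded GKAB, $m$ can be found by exploring its finitely many reachable states up to renaming. So the theorem contains the decidability results for GKABs in [14], and Example 3.6 shows that the containment is strict.

## 5 Limits of Decidability

In the following S-GKABs, a *register* is a concept with exactly one instance. One register holds a constant that names the control location. The program repeatedly chooses an enabled action.

### 5.1 Bounded Treewidth Does Not Suffice

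One would like to remove (B3) from Theorem 4.9, or at least to require it only run by run. Neither is possible.

**Theorem 5.1.** *There are constants $m$ and $b$, and a fixed propositional μ-calculus formula, for which verification is undecidable over the S-GKABs that satisfy (B1) with $m$ and whose threshold colourings are run-wise $b$-extendable. These GKABs have a common treewidth bound and satisfy the run-wise version of (B3).*

*Proof.* The last sentence follows from Lemma 3.4. We reduce from the halting problem for two-counter machines.

*Fresh values and lists.* The TBox is $\mathsf{Last}\sqsubseteq\neg\mathsf{Old}$. Initially the register $\mathsf{Last}$ holds a constant, and $\mathsf{Old}$ contains all other constants. We generate values by the effect
$$\mathsf{Last}(z)\rightsquigarrow\mathbf{add}\,\{\mathsf{Old}(z),\mathsf{Last}(f(z))\},\ \mathbf{del}\,\{\mathsf{Last}(z)\}.$$
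The call is always new, and its consistent results are exactly the absent non-constant values.

A *list* is the constant $\mathit{nil}$, or a cell $x$ with a fact $\mathsf{Next}(x,y)$ pointing to a list $y$. A player *builds* a list by starting with $\mathit{nil}$ in a register and prepending fresh cells, one per step, until deciding to stop. *Reading* $x$ moves a register from $x$ to $y$.

*The game.* Each control location belongs to Eve or to Adam. Two registers hold lists whose lengths are the counter values, and a zero test is a comparison with $\mathit{nil}$.

To increment a counter, or to decrement a nonzero one, Eve builds a new list, which must be nonempty for an increment. Adam either accepts it in place of the old list or challenges it. After a challenge, one cell of the supposedly longer list is read, and the play moves permanently to a *comparison* of the two resulting lists. A round of comparison has three stages.

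1. Adam selects one of the two lists and receives a fresh tag. The list is read to its end. After each cell, Adam builds a list, which is attached to his tag by a role assertion.
2. The same is done for Eve, with the other list and her own fresh tag.
3. Adam picks a list attached to his current tag, and then Eve picks one attached to hers. These two lists enter the next round.

A player who cannot move loses. The *accepting* locations are the halting location, which has a loop, the start of a round, and the locations where Adam is building. Eve wins an infinite play iff it visits accepting locations infinitely often. Her winning states are defined by
$$\nu Z.\,\mu Y.\,\big((\mathsf{Acc}\wedge\mathrm{Pre}(Z))\vee\mathrm{Pre}(Y)\big),$$
where $\mathrm{Pre}(U)=(\mathsf{Eve}\wedge\langle-\rangle U)\vee(\neg\mathsf{Eve}\wedge[-]U)$, and $\mathsf{Acc}$ and $\mathsf{Eve}$ are Boolean queries about the control location.

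*Correctness.* We claim that Eve wins a comparison iff the two lengths are equal. If they are equal, she copies the lengths that Adam builds and then copies his pick.

Suppose the lengths are $p>r$. Adam selects the longer list, and builds lists that include all lengths $0,\dots,r$. If $r=0$, Eve has nothing to pick. Otherwise she builds only $r$ lists, so some $x\in\{0,\dots,r\}$ differs from $\min(y,r)$ for each of her lengths $y$. Adam picks length $x$. Whichever $y$ Eve picks, we have $x\ne y$ and $\min(x,y)<r$. Adam wins by induction on $r$.

If the machine halts, Eve wins by simulating it faithfully. If it does not, Adam wins by accepting every correct list and challenging the first incorrect one.

*Arcs.* Every touched value is in a register before or after the step, which gives (B1) with an absolute constant. During an arc, the value is either in a register throughout, or in none. In the second case it enters a register at the end of the arc, by a pick or by a read.

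The arcs of values in registers, the arcs that end at a pick, and the arc that ends at the single read of a challenge together form a $c$-light family, for an absolute constant $c$. No cell is read twice. So every remaining arc leads from the step that creates a cell to the step that reads it in a round.

*Run-wise extensions.* Fix $t<n$ and one run of length greater than $n$. Call a list *used* if this run reads from it in a round after step $n$. At most four used lists contain cells created by step $n$: the two compared in the current round, or in the first round if none has begun, and the two picked at the end of the current round.

For each used list, consider the reads in rounds, after step $n$, of those of its cells that were created by step $t$. If there are any, take the interval from the first to the last of them. There are at most four such intervals. Lists are read one at a time and from the youngest cell to the oldest. So every read within these intervals concerns a cell created by step $t$.

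Each interval lies within one player's stage of one round, so at most one used list is built during it. Colour the interval red, except for the building of that list. Colour all other new vertices blue.

At most 16 new time edges are bichromatic. Every new arc outside the light family is monochromatic: it is red if its cell was created by step $t$, and blue otherwise. By Lemma 3.5, $b=16+17c$ suffices. ∎

This colouring uses foresight in an essential way: it must know which list will be picked at the time that list is built.

### 5.2 Bounded ABoxes Do Not Suffice

The next argument uses uninterpreted functions as storage, an idea that goes back to the study of program schemata [12].

**Theorem 5.2.** *Reachability is undecidable for S-GKABs with an empty TBox and two unary deterministic services, even if every reachable ABox contains at most four non-constant values.*

*Proof.* Keep two counters in registers, both initially holding the constant $0$. To increment a counter holding $x$, compute $y=f(x)$ and then $z=g(y)$ in two auxiliary registers. Continue only if $y\ne0$ and $z=x$, and then store $y$ in the counter. To decrement a counter holding $x\ne0$, store $g(x)$. A zero test is a comparison with $0$.

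By determinism, a counter with value $l$ holds $f^l(0)$. For $l>0$, the tests already passed guarantee that $f^l(0)\ne0$ and $g(f^l(0))=f^{l-1}(0)$. So every run simulates the machine correctly until it blocks. If $f$ always returns fresh values and $g$ inverts it, the run never blocks. Hence the halting location is reachable iff the machine halts. ∎

There is no conflict with Proposition 3.7(a), since the service call map of this GKAB is unbounded.

### 5.3 The Cost of Unbounded States

**Proposition 5.3.** *There is a fixed migration-bounded S-GKAB whose verification problem has no elementary time bound.*

*Proof.* The GKAB builds a list, labelling each cell with $\mathsf{Cell}$ and with one of two letters. It then passes through a location $\mathit{done}$ and reads the list, deleting $\mathsf{Cell}(x)$ when it reads $x$. Proposition 3.7(c) applies with $r=1$.

At $\mathit{done}$, a cell $x$ precedes a cell $y$ iff a state satisfying $\mathsf{Cell}(x)\wedge\neg\mathsf{Cell}(y)$ is reachable. So satisfiability of first-order logic with order over finite words reduces in polynomial time to verification. That problem is non-elementary [17]. ∎

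## 6 Conclusion

### 6.1 Summary

Verification of GKABs remains decidable when the number of stored values is unbounded, provided that the system is migration-bounded. It becomes undecidable if the extensions in (B3) are allowed to depend on the whole run.

### 6.2 Discussion and Related Works

The proofs in [2, 9, 14] construct a finite abstraction of the system. Our proof instead computes an MSO description of the runs that end in a satisfying state.

Encoding runs as graphs and reconstructing the database in MSO follows [13] and [1]. Summarizing one part of a configuration by the outcomes it offers to the other is familiar from pushdown games [18], the regularity of their winning regions [15], and games on several stacks [16]. The passage from bounded index to definability is due to Bojańczyk and Pilipczuk [3, 4].

What we add is condition (B3), which makes such summaries finite without reference to a particular storage structure, the treatment of quantification across states, and the counterexample of Theorem 5.1.

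### 6.3 Future Works

Migration-boundedness is a sufficient condition, and we do not claim that every individual system with decidable verification satisfies it. We leave open whether, under (B1) and (B2), condition (B3) is necessary for all MSO-definable games on labelled traces to have definable winning regions. It also remains to treat actions that update unboundedly many values at once, and to determine the exact complexity for the classes of Proposition 3.7.

## Bibliography

[1] P. A. Abdulla, C. Aiswarya, M. F. Atig, M. Montali, and O. Rezine. Recency-bounded verification of dynamic database-driven systems. In *Proc. PODS*, 2016. arXiv:1604.03413.

[2] B. Bagheri Hariri, D. Calvanese, G. De Giacomo, A. Deutsch, and M. Montali. Verification of relational data-centric dynamic systems with external services. In *Proc. PODS*, 2013. arXiv:1203.0024.

[3] M. Bojańczyk and M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In *Proc. LICS*, 2016. arXiv:1605.03045.

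[4] M. Bojańczyk and M. Pilipczuk. Optimizing tree decompositions in MSO. *Logical Methods in Computer Science*, 18(1), 2022. arXiv:1701.06937.

[5] J. Bradfield and C. Stirling. Modal mu-calculi. In *Handbook of Modal Logic*. Elsevier, 2007.

[6] L. Breveglieri, A. Cherubini, C. Citrini, and S. Crespi Reghizzi. Multi-push-down languages and grammars. *Int. J. of Foundations of Computer Science*, 7(3), 1996.

[7] D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini, A. Poggi, M. Rodríguez-Muro, and R. Rosati. Ontologies and databases: The DL-Lite approach. In *Reasoning Web*, LNCS 5689, 2009.

[8] D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini, and R. Rosati. EQL-Lite: Effective first-order query processing in description logics. In *Proc. IJCAI*, 2007.

[9] D. Calvanese, G. De Giacomo, M. Montali, and F. Patrizi. First-order μ-calculus over generic transition systems and applications to the situation calculus. *Information and Computation*, 259:328–347, 2018.

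[10] B. Courcelle and J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.

[11] D. Lembo, M. Lenzerini, R. Rosati, M. Ruzzi, and D. F. Savo. Inconsistency-tolerant semantics for description logics. In *Proc. RR*, 2010.

[12] D. C. Luckham, D. M. R. Park, and M. S. Paterson. On formalised computer programs. *J. of Computer and System Sciences*, 4(3), 1970.

[13] P. Madhusudan and G. Parlato. The tree width of auxiliary storage. In *Proc. POPL*, pages 283–294, 2011.

[14] A. Santoso. *Verification of Data-aware Business Processes in the Presence of Ontologies*. PhD thesis, 2016. arXiv:1612.05456.

[15] O. Serre. Note on winning positions on pushdown games with ω-regular conditions. *Information Processing Letters*, 85(6), 2003.

[16] A. Seth. Games on multi-stack pushdown systems. In *Proc. LFCS*, 2009.

[17] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

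[18] I. Walukiewicz. Pushdown processes: Games and model-checking. *Information and Computation*, 164(2), 2001.
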